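# Optimal Precision of the Background-Field Formalism in Nonperturbative QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

Static hadron properties are coefficients in the expansion of the ground-state energy in a background field. They may be taken from correlators expanded in the pure-QCD Hilbert space or from correlators at finite field. With Monte Carlo data, both routes are limited by a competition between excited states and noise. In this letter the best precision that can be guaranteed is determined at every order in the field, for a gapped Hermitian transfer matrix and noise of size $\epsilon e^{-\mu t}$. For a ground state of mass $M$ and an unknown spectrum above $E_*$, an explicit filter gives the $k$-th coefficient with an error of order $\epsilon^{\omega}\ln^k(1/\epsilon)$, and no analysis improves on this by more than a constant factor. The exponent is found exactly and tends to $(2/\pi)\arccos[(M-\mu)/(E_*-\mu)]$ in the continuum limit. Weak finite fields and unsummed three-point functions have the same optimal exponent. For a nucleon with a gap of $2m_\pi$, the statistics needed for an error $\delta$ grow as $\delta^{-4.1}$, compared with $\delta^{-7.3}$ for the summation method.

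---

Magnetic moments, axial charges and polarizabilities all measure the response of a hadron to an external field. The first lattice calculations of baryon moments read this response from an energy shift at finite field [1]. QCD sum rules instead expand the correlator in the field, and then meet transitions to excited states that are not exponentially suppressed [2]. Burkardt, Leinweber and Jin [3] showed that the two descriptions agree at first order, and traced the transition terms to the field dependence of the ground-state wave function.

It is now standard to remove these terms by differentiating the effective mass with respect to the field. This is the summation, or Feynman–Hellmann, method [4], which has been carried to second order [5] and combined with the variational method [6]. Up to powers of the Euclidean time $T$, the remaining contamination is $e^{-(E_*-M)T}$, where $E_*$ is the lowest energy not otherwise accounted for.

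Noise prevents one from taking $T$ large. With $N_s$ samples the error of the correlator behaves as $\epsilon e^{-\mu T}$, where $\epsilon\propto N_s^{-1/2}$ and $\mu=\frac32m_\pi$ for the nucleon [7]. Balancing the two errors, as Green did for the ratio method [8], gives the summation method an accuracy, up to logarithms, of

$$
\epsilon^{\,1-s},\qquad s=\frac{M-\mu}{E_*-\mu}. \tag{1}
$$

Several recent methods use the data more fully. Lanczos methods converge faster in $T$ at infinite statistics [9], and give two-sided energy bounds when a threshold $E_*$ is known [10]. Laplace filters remove selected states [11]. Convex optimization bounds spectral functionals for a given data set [12], and linear filters reconstruct spectral densities [13]. To our knowledge, none of this work determines how fast the total error can fall with $N_s$, even for the mass.

In this letter we determine that rate. We show that the smallest error which can be guaranteed for the $k$-th order energy shift $E_k$ is

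$$
\delta E_k\asymp\epsilon^{\omega}L^k,\qquad L=\ln(1/\epsilon), \tag{2}
$$

where $\asymp$ denotes upper and lower bounds up to constant factors. The exponent $\omega$, given in Eq. (7), always exceeds $1-s$. We first attain (2) in the pure-QCD Hilbert space, then prove that it cannot be improved, and then show that the fully-interacting Hilbert space has the same exponent. The first-order equivalence of Ref. [3] thus becomes an equivalence of attainable precision at every order.

The tools are classical. Conformal maps were used to optimize extrapolations by Cutkosky and Deo and by Ciulli [14], and fractional powers of the noise are familiar in analytic continuation [15]. Our lower bound combines Carleman's contour method [16] with Le Cam's two-point argument [17]. What we add is the estimator, its control under noncommuting perturbations of any order, and the pairs of theories that prove it optimal.

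We work at zero temperature, in lattice units, and in one symmetry sector. Let $e^{-H(\lambda)}$ be the transfer matrix in a field of strength $\lambda$, with the vacuum energy subtracted, and let $\psi(\lambda)$ be the state created by the interpolating field. We scale out the decay of the noise by setting $X(\lambda)=e^{\mu}e^{-H(\lambda)}$. The rescaled two-point function is

$$
G(t;\lambda)=\langle\psi(\bar\lambda)|X(\lambda)^t|\psi(\lambda)\rangle=\sum_{j\ge0}\lambda^jG_j(t),\qquad t=0,1,2,\dots \tag{3}
$$

The coefficients $G_j$ are the pure-QCD correlators with summed insertions of the field. We make three assumptions.

(i) The series $X(\lambda)=\sum_j\lambda^jX_j$ and $\psi(\lambda)=\sum_j\lambda^j\psi_j$ are analytic, with norm at most $K$, for $|\lambda|<1$. Each $X_j$ is Hermitian.

(ii) The spectrum of $X_0$ consists of a simple eigenvalue $x_0=e^{-(M-\mu)}$, with eigenvector $|N\rangle$, and an arbitrary subset of $I=[0,x_*]$, where $x_*=e^{-(E_*-\mu)}$.

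(iii) The overlap $Z=|\langle N|\psi_0\rangle|^2$ is at least $1/K$.

The numbers $\mu$, $E_*$ and $K\ge2$ are given, while $M$ is unknown within a fixed closed subinterval of $(\mu,E_*)$. We call such a theory admissible. Throughout, $\epsilon$ is sufficiently small. The positive constants $c$ and $C$ may depend on the fixed parameters, the order $k$ and the confidence level, but not on $\epsilon$ or on the excited spectrum.

By analytic perturbation theory [18], there is a fixed disc about $\lambda=0$ on which the ground-state eigenvalue $x(\lambda)$ and its weight $Z(\lambda)$ in (3) are analytic, bounded, and bounded away from zero. The rest of the spectrum stays within $C|\lambda|$ of $I$. The quantities sought are the coefficients of

$$
E(\lambda)=\mu-\ln x(\lambda)=\sum_{k\ge0}\lambda^kE_k,\qquad E_0=M. \tag{4}
$$

The data are $\hat G_j(t)=G_j(t)+\xi_j(t)$. Allowing one power of $t$ for each summed insertion, we take the errors to obey

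$$
\mathbb E\,\Big|\sum_tc_t\,\xi_j(t)\Big|^2\le\epsilon^2\sum_t(1+t)^{2j}|c_t|^2 \tag{5}
$$

for all finite sequences $c_t$. The upper bound in (2) holds for every such noise. The lower bound is proved for independent Gaussian errors of width $\epsilon(1+t)^j$, which saturate (5).

The effective mass at time $T$ applies the filter $z^T$ to the transfer matrix. That filter would work equally well if the excited spectrum filled the complex disc $|z|\le x_*$. Hermiticity confines the spectrum to the segment $I$, and we now build a filter that uses this fact. Define

$$
w(z)=\exp\left[\kappa\int_{x_*}^z\frac{dz'}{\sqrt{P(z')}}\right],\qquad P(z)=z(z-x_*)(1-x_*z),\qquad \frac{\pi}{\kappa}=\int_I\frac{dx}{\sqrt{-P(x)}}, \tag{6}
$$

where $\sqrt P=z(1-x_*/z)^{1/2}(1-x_*z)^{1/2}$ with principal roots. A circuit of $I$ changes the exponent by $2\pi i$, so $w$ is single valued, analytic and nonzero for $|z|<1/x_*$, $z\notin I$. On the two sides of $I$,

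$$
w(x\pm i0)=e^{\pm i\theta(x)},\qquad\theta(x)=\kappa\int_x^{x_*}\frac{dx'}{\sqrt{-P(x')}}.
$$

On the circle $z=e^{i\phi}$, the differential $dz/\sqrt P=i\,d\phi/|1-x_*z|$ is imaginary, so $|w|$ has the constant value $R=w(1)>1$. By the maximum principle, $1<|w|<R$ inside the slit unit disc. On $(x_*,1)$ the function $w$ increases from $1$ to $R$ with positive derivative.

Let $w_0=w(x_0)$. The substitution $z'=e^{-u}$ gives

$$
\omega\equiv\frac{\ln w_0}{\ln R}=\frac{\displaystyle\int_{sb}^{b}(\cosh b-\cosh u)^{-1/2}\,du}{\displaystyle\int_{0}^{b}(\cosh b-\cosh u)^{-1/2}\,du}=\frac2\pi\arccos(s)\,\big[1+O(b^2)\big], \tag{7}
$$

where $b=a(E_*-\mu)$, with the lattice spacing $a$ restored. The last form holds because $2(\cosh b-\cosh u)/(b^2-u^2)$ lies between $1$ and $(\sinh b)/b$. The integrand increases with $u$, so $\omega>1-s$ at every lattice spacing.

To work through order $k$, we use the filter

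$$
h_n(z)=q(z)\,\big[w(z)^n+w(z)^{-n}\big]=\sum_{t\ge0}h_{n,t}\,z^t,\qquad q(z)=[z(z-x_*)]^m, \tag{8}
$$

with $m=\lceil k/2\rceil$. The function $F=w^n+w^{-n}$ equals $2\cos n\theta$ on both sides of $I$. By Morera's theorem it is analytic throughout $|z|<1/x_*$.

The weights are easy to generate. From (6), $PF''+\frac12P'F'=n^2\kappa^2F$. The Taylor coefficients of $F$ therefore satisfy

$$
x_*(t+1)(t+\tfrac12)f_{t+1}=\big[(1+x_*^2)t^2-n^2\kappa^2\big]f_t-x_*(t-1)(t-\tfrac12)f_{t-1}, \tag{9}
$$

with $f_{-1}=0$ and $f_0=2(-1)^n$. They do not depend on the unknown mass.

Applying the filter to (3) at small $\lambda$ and separating the ground state, we obtain

$$
\Phi_n(\lambda)\equiv\sum_th_{n,t}\,G(t;\lambda)=A(\lambda)\,W(\lambda)^n+B_n(\lambda). \tag{10}
$$

Here $W=w(x(\lambda))$, $A=Z(\lambda)\,q(x(\lambda))$, and

$$
B_n=AW^{-n}+\oint\frac{dz}{2\pi i}\,h_n(z)\,\langle\psi(\bar\lambda)|[z-X(\lambda)]^{-1}|\psi(\lambda)\rangle,
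$$

where the contour surrounds the excited spectrum only. The unsuppressed transition terms of Refs. [2,3] are contained in $A$, which does not depend on $n$. We now show that the Taylor coefficients of the remainder grow only as powers,

$$
|B_{n,j}|\le Cn^j,\qquad j\le k. \tag{11}
$$

The term $AW^{-n}$ is bounded on a fixed disc, so its coefficients are bounded. In the contour integral, expand the resolvent about $S=(z-X_0)^{-1}$. The coefficient of $\lambda^j$ is a finite sum of terms

$$
\oint\frac{dz}{2\pi i}\,h_n(z)\,\langle\psi_i|S\,X_{j_1}S\cdots X_{j_p}S|\psi_{i'}\rangle,\qquad p\le j. \tag{12}
$$

Terms with $p=0$ are bounded by the spectral theorem, since $|h_n|\le2$ on $I$.

For $p\ge1$, shrink the contour to the ellipse $z=\frac12x_*(1+\cos\zeta)$, with $\zeta=\phi+i/n$ and $0\le\phi\le2\pi$. Put $\ell=|\sin\zeta|$, so that $|q|\le\ell^{2m}$ and $|dz|\le\ell\,d\phi$. The derivative $|d\ln w/d\zeta|=\kappa|1-x_*z|^{-1/2}$ is bounded, and $|w|=1$ for real $\zeta$. Hence $|w|^{\pm n}\le C$ on the ellipse.

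For a point $x=\frac12x_*(1+\cos\eta)$ of $I$ one has the identity

$$
\frac{\sin\zeta}{z-x}=-\frac1{x_*}\left[\cot\frac{\zeta+\eta}2+\cot\frac{\zeta-\eta}2\right]. \tag{13}
$$

Uniformly in $\eta$, each cotangent is $O(n)$, and so is the integral of its squared modulus over $\phi$. At $x=x_0$ the left side is bounded. The spectral theorem then gives, for any vector $\chi$,

$$
\ell\,\|S\|\le Cn,\qquad\int_0^{2\pi}\ell^2\,\|S\chi\|^2\,d\phi\le Cn\,\|\chi\|^2. \tag{14}
$$

Since $\|S^\dagger\chi\|=\|S\chi\|$ and $2m\ge p$, the term (12) is at most

$$
C\int_0^{2\pi}(\ell\|S\psi_i\|)\,(\ell\|S\|)^{p-1}\,(\ell\|S\psi_{i'}\|)\,d\phi\le Cn^p,
$$

by (14) and the Schwarz inequality. This proves (11). Energy differences between excited states never enter, so the bound holds for dense or continuous spectra.

Equation (10) suggests an effective mass in the index $n$. Choose $n=\lfloor L/\ln R\rfloor$ and any $T\ge L/(M-\mu)$, which is the time at which the signal sinks into the noise. Define $\hat E(\lambda)$ by

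$$
w\big(e^{\mu-\hat E(\lambda)}\big)=\frac{\hat\Phi_{n+1}(\lambda)}{\hat\Phi_n(\lambda)},\qquad\hat\Phi_\nu(\lambda)=\sum_{j=0}^k\lambda^j\sum_{t=0}^Th_{\nu,t}\,\hat G_j(t), \tag{15}
$$

solved as a power series in $\lambda$ with $\mu<\hat E(0)<E_*$. If the ratio at $\lambda=0$ is not in $(1,R)$, set $\hat E=0$.

For $\nu=n,n+1$, the $j$-th coefficient of $\hat\Phi_\nu$ differs from that of $\Phi_\nu$ through noise and truncation. On the unit circle, $j$ derivatives of $h_\nu$ are bounded by $Cn^jR^n$. By Parseval's identity and (5), the noise therefore contributes an rms error of at most $C\epsilon n^jR^n\le Cn^j$.

For the truncation, note that $G_j(t)$ is a sum of $O((1+t)^j)$ products, each with at least $t-j$ factors of $X_0$. Thus $|G_j(t)|\le C(1+t)^jx_0^t$. Since $|h_{\nu,t}|\le CR^n$, the omitted times contribute at most $CR^nL^j\epsilon\le Cn^j$.

Fix a confidence level $1-\alpha$. These estimates, Eq. (11) and Chebyshev's inequality show that, with probability at least $1-\alpha$,

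$$
\hat\Phi_\nu=AW^\nu+D_\nu+O(\lambda^{k+1}),\qquad D_\nu=\sum_{j\le k}\lambda^jD_{\nu,j},\qquad|D_{\nu,j}|\le Cn^j. \tag{16}
$$

The $O(\lambda^{k+1})$ terms do not affect $\hat E_0,\dots,\hat E_k$, so we drop them. On the disc $|\lambda|\le1/n$ we have $|D_\nu|\le C$ and $|AW^n|\ge c\,w_0^n$. The ratio in (15) is therefore $W+O(w_0^{-n})$ on this disc. Because $w$ has an analytic inverse near $w_0$, it follows that $\hat E-E=O(w_0^{-n})$ there as well.

Cauchy's estimate now bounds the $j$-th coefficient of $\hat E-E$ by $Cn^jw_0^{-n}$, and $w_0^{-n}=R^{-n\omega}\asymp\epsilon^\omega$. This is our first result. *For every admissible theory and every noise obeying (5), the estimator (15) satisfies*

$$
|\hat E_j-E_j|\le C\,\epsilon^\omega L^j,\qquad j=0,\dots,k, \tag{17}
$$

*with probability at least $1-\alpha$.*

To show that no analysis can do better, we construct two admissible theories that the data cannot tell apart. Let $g$ be a rational function with no poles on $I$ or on the unit circle. The residue theorem in the slit disc, with $w(x\pm i0)=e^{\pm i\theta}$, gives

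$$
\sum\operatorname{Res}\big[z^tg\,w^{-n}\big]+\frac1\pi\int_Ix^tg(x)\sin n\theta(x)\,dx=\oint_{|z|=1}\frac{dz}{2\pi i}\,z^tg\,w^{-n}\equiv r(t). \tag{18}
$$

The $r(t)$ are Fourier coefficients of $gw^{-n}$. For every integer $p\ge0$, Parseval's identity yields

$$
\sum_t(1+t)^{2p}|r(t)|^2\le C_{g,p}\,n^{2p}R^{-2n}. \tag{19}
$$

The residues in (18) can be much larger than $R^{-n}$. Equation (18) says that a bounded change of the excited-state density cancels them down to the level of the noise.

Take $M$ in the interior of its allowed interval and keep $n=\lfloor L/\ln R\rfloor$. For small fixed $v,\gamma>0$, set

$$
y=x_0e^{-v\lambda},\qquad y'=y+\gamma\,w(y)^{-n},\qquad Z'=\left[\frac{w(y)}{w(y')}\right]^n,\qquad\rho(x)=\frac{\gamma\sin n\theta(x)}{\pi(x-y)(x-y')}. \tag{20}
$$

We choose $v$ so that $x_*e^{2v}<1$ and so that, for $|\lambda|\le2$, the point $y$ stays in a closed disc inside the slit disc. There $|w|$ is bounded below by a number greater than one, so $y'-y$ and $Z'-1$ are exponentially small in $n$. We choose $\gamma$ small enough that $|\rho|\le\frac12$.

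On the Hilbert space $\mathbb C\oplus L^2(I,dx)$, consider the two theories

$$
\begin{aligned}
X&=e^{v\lambda}(y\oplus x),&\psi&=1\oplus1,\\
X'&=e^{v\lambda}(y'\oplus x),&\psi'&=\sqrt{Z'}\oplus\sqrt{1+\rho(x)}.
\end{aligned} \tag{21}
$$

All entries are analytic in $\lambda$ and real for real $\lambda$, and all norms are below $2$. Both theories are therefore admissible for large $n$.

Now take $g=\gamma/[(z-y)(z-y')]$ in (18). The residues at $y$ and $y'$ are $-y^t$ and $Z'y'^{\,t}$, and the integral over $I$ is $\int_Ix^t\rho\,dx$. Hence, exactly in $\lambda$,

$$
G'(t;\lambda)-G(t;\lambda)=e^{v\lambda t}\,r(t;\lambda). \tag{22}
$$

For $|\lambda|\le2$ the $\ell^2$ norm of $r$ is at most $C\gamma R^{-n}$. By Cauchy's estimate, its $i$-th Taylor coefficient has norm at most $C\gamma R^{-n}2^{-i}$. Expanding the exponential in (22), we find that the sequence $(G'_j-G_j)/(1+t)^j$ has norm at most $C\gamma R^{-n}2^{-j}e^{2v}$. The separation of the two theories, summed over all orders and all times, is thus

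$$
\chi^2=\sum_{j,t\ge0}\frac{|G'_j(t)-G_j(t)|^2}{\epsilon^2(1+t)^{2j}}\le\frac{C\gamma^2R^{-2n}}{\epsilon^2}\le C\gamma^2. \tag{23}
$$

We fix $\gamma$ so small that $\chi\le\frac23$.

The energies differ by $E'-E=-\ln[1+\gamma\,w(y)^{-n}/y]$. Put $\lambda=u/n$. As $n\to\infty$, the function $w_0^n(E'-E)$ tends to $-(\gamma/x_0)e^{\tau u}$ uniformly for $|u|\le1$, where $\tau=v\kappa x_0/\sqrt{P(x_0)}>0$. Comparing Taylor coefficients gives

$$
E'_k-E_k=-\frac{\gamma}{x_0}\,\frac{(\tau n)^k}{k!}\,w_0^{-n}\,[1+o(1)]. \tag{24}
$$

Two Gaussian distributions with equal covariance and separation $\chi$ assign probabilities to any event that differ by at most $\chi/2$, here $\frac13$. No estimate can lie within less than $\frac12|E_k'-E_k|$ of both true values. The two probabilities of being that accurate therefore sum to at most $\frac43$, and one of them is at most $\frac23$.

This is our second result. *For every estimator $\tilde E_k$, even one using all orders and all times, one of the two theories (21) gives*

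$$
|\tilde E_k-E_k|\ge c\,\epsilon^\omega L^k \tag{25}
$$

*with probability at least $\frac13$.* The two masses differ by $O(\epsilon^\omega)$, so $\epsilon^\omega$ may be evaluated at either. Equations (17) and (25) prove (2), including the power of the logarithm.

The continuous spectrum in (21) is not essential. At fixed $n$, replacing $dx$ by a sufficiently fine Riemann sum changes (23) arbitrarily little. The two theories may therefore be finite matrices, with a number of levels that grows as $\epsilon\to0$.

The exponent is also insensitive to the details of the noise. Additional powers of $t$ in (5) only add powers of $n$ to (16). By the Schwarz inequality this covers arbitrary correlations between time slices. Conversely, suppose that finitely many orders are measured, with Gaussian errors whose covariance is the same in both theories and is bounded below by the diagonal matrix $\epsilon^2(1+t)^{-2p}$. By (19), increasing $n$ by $O(\ln L)$ restores $\chi\le\frac23$. In either case only the power of $L$ changes.

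One might hope to gain by leaving the insertion time unsummed, as in the ratio method, multistate fits and the Lanczos treatment of matrix elements. The data are then

$$
G^{(3)}(t_1,t_2)=\langle\psi_0|X_0^{t_1}JX_0^{t_2}|\psi_0\rangle, \tag{26}
$$

where $J$ is a bounded Hermitian current. Give each entry an independent Gaussian error $\epsilon$. Summing over $t_1+t_2=t-1$ produces $G_1$ for $X_0+\lambda J$, with noise obeying (5). Equation (17) then determines $\langle N|J|N\rangle=-x_0E_1$ to within $C\epsilon^\omega L$.

The converse holds here for every theory with a continuum on $I$. Precisely, assume that the spectral measure of $\psi_0$ obeys $d\sigma\ge c\,|x(x-x_*)|^p\,dx$ on $I$ for some integer $p\ge0$. Take $g=\gamma[z(z-x_*)]^p/(z-x_0)$, and define a real function $\beta$ on the spectrum by

$$
Z\beta(x_0)=\gamma\,[x_0(x_0-x_*)]^p\,w_0^{-n},\qquad\beta\,d\sigma=\frac1\pi\,g\sin n\theta\,dx\quad\text{on }I.
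$$

Then $|\beta|\le C\gamma$. By (18), replacing $J$ with $J+\beta(X_0)$ changes (26) by $r(t_1+t_2)$, and it leaves the two-point function unchanged.

From (19) and the Schwarz inequality,

$$
\chi^2=\epsilon^{-2}\sum_t(1+t)|r(t)|^2\le C\gamma^2\,nR^{-2n}/\epsilon^2.
$$

Choose $n$ so that $\sqrt n\,R^{-n}\asymp\epsilon$, and take $\gamma$ small. The two currents cannot be distinguished, yet their ground-state matrix elements differ by $\beta(x_0)\asymp\epsilon^\omega L^{-\omega/2}$. *Unsummed three-point functions therefore have the same optimal exponent $\omega$.*

We turn next to the fully-interacting Hilbert space. Here $G(t;\lambda_i)$ is measured at $N_f$ preassigned real fields with $|\lambda_i|\le\Lambda$. We take the weak-field limit, $\Lambda\to0$ as $\epsilon\to0$, and let $N_f$ grow at most as a power of $L$. The field may shift the decay rate of the noise, so we allow independent Gaussian errors with given widths between $\epsilon e^{-C|\lambda_i|t}$ and $\epsilon e^{C|\lambda_i|t}$.

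Since (22) is exact in $\lambda$, the pair (21) applies unchanged. Move the contour defining $r$ to $|z|=e^{-C'\Lambda}$, with $C'=C+v$, and apply Parseval's identity on that circle. This absorbs both the factor $e^{v\lambda t}$ and the shift of the noise, and gives

$$
\chi^2\le C\gamma^2N_f\,R^{-2n}\,e^{C''n\Lambda}/\epsilon^2. \tag{27}
$$

The right side can be kept small with $n=[1+o(1)]L/\ln R$. By (24), no estimator can guarantee an error smaller than $\epsilon^{\omega+o(1)}$.

To attain this exponent, return to $n=\lfloor L/\ln R\rfloor$, take $T=O(L)$, and place the fields at the $n$ Chebyshev nodes of $[-n^{-2},n^{-2}]$. Each $X(\lambda_i)$ is Hermitian, with its excited spectrum within $C/n^2$ of $I$. Equation (6) gives $\ln|w(z)|\le C\operatorname{dist}(z,I)^{1/2}$, so the filter remains bounded on that spectrum. The factors $e^{C|\lambda_i|T}$ and $[w_0/W(\lambda_i)]^n$ are also bounded. The $k=0$ case of (15) therefore applies at each field. By Chebyshev's inequality, all $n$ energies are accurate to $C\sqrt n\,w_0^{-n}$ with probability at least $1-\alpha$.

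Now interpolate these energies by a polynomial of degree $n-1$. On the interval, $E(\lambda)$ differs from its Taylor polynomial of that degree by $O((C/n^2)^n)$, which is negligible. Interpolation at Chebyshev nodes amplifies errors by $O(\ln n)$. Markov's inequality, $\max|f'|\le n^2\max|f|$ for polynomials of degree at most $n$ on $[-1,1]$, costs a factor $n^4$ per derivative on our interval [19]. The error in $E_k$ is thus at most $C\epsilon^\omega L^{4k+1}$. *At every order, the weak-field and pure-QCD formalisms have the same optimal exponent $\omega$.*

The gain persists with a variational basis. Suppose that exactly $Q$ simple levels lie below $E_*$, and that $Q$ interpolators have an invertible overlap matrix with them. Constants may now also depend on this matrix and on the spacing of these levels. The proof of (16) applies to each entry of the correlation matrix. It replaces $AW^\nu$ by $\mathcal A\operatorname{diag}(W_i^\nu)\mathcal A'$, where $\mathcal A$ and $\mathcal A'$ are analytic and invertible and $W_1=W$. In place of the ratio in (15), take the root $\hat W$ of

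$$
\det\big(\hat\Phi_{n+1}-\hat W\,\hat\Phi_n\big)=0 \tag{28}
$$

that is largest at $\lambda=0$.

Remove $\mathcal A$ and $\mathcal A'$, and divide column $i$ by $W_i^n$. For $|\lambda|\le1/n$, what remains is $\operatorname{diag}(W_i-\hat W)$ plus a perturbation that is $O(w_0^{-n})$ in the first column and $o(1)$ in the others. By Rouché's theorem there is one simple root near each $W_i$, analytic in $\lambda$. Expanding along the first column gives

$$
(W_1-\hat W)\Big[\prod_{i>1}(W_i-\hat W)+o(1)\Big]=O(w_0^{-n}),
$$

so $\hat W=W+O(w_0^{-n})$ and (17) follows as before. Equation (25) also survives, on appending $Q-1$ decoupled levels, each with its own interpolator, to both theories (21). The optimal exponent is again (7), with the larger $E_*$. The truncation error of the summed variational method [6], balanced against the noise, gives only $1-s$ at that same $E_*$.

These results fix the statistical cost of moments and polarizabilities. For a neutron with energy $M-\mu_nB-2\pi\beta_nB^2+\cdots$, the moment $\mu_n$ and the polarizability $\beta_n$ are the cases $k=1$ and $k=2$. By (2), an error $\delta$ requires

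$$
N_s\asymp\delta^{-2/\omega}\,[\ln(1/\delta)]^{2k/\omega}. \tag{29}
$$

A polarizability thus has the same cost exponent as the mass.

Take $M=939$ MeV, $m_\pi=138$ MeV and $\mu=\frac32m_\pi$. The gap is $2m_\pi$ in a box of side $4/m_\pi$ [8], and it approaches $m_\pi$ in large volumes. In the continuum limit, the powers of $1/\delta$ in $N_s$ are as follows. The first row is the first-order estimate of Ref. [8].

| Method | Power of $1/\delta$ | Gap $2m_\pi$ | Gap $m_\pi$ |
|---|---|---|---|
| Ratio | $2+4s/(1-s)$ | 12.6 | 23.2 |
| Summation | $2/(1-s)$ | 7.3 | 12.6 |
| Eq. (15), optimal | $\pi/\arccos s$ | 4.1 | 5.5 |

As the gap closes, the optimal power grows as its inverse square root, whereas the other two grow as its inverse.

These statements are asymptotic. We have not evaluated the constants or tested the filter on lattice data. Conditions (i)–(iii) and the noise law are hypotheses, and the constants are uniform in the volume and lattice spacing only as far as the fixed parameters are. Condition (i) requires a continuously tunable field, such as a spatially modulated one, and excludes a uniform field with quantized flux. The lower bounds concern the analysis of averaged correlators when nothing more is known about the spectrum above $E_*$. They do not restrict algorithms that change the noise law, or analyses that use further spectral information. Errors of the operator product expansion in QCD sum rules are not of the form (5) and are not covered.

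In summary, the optimal error of the $k$-th order response to a background field is of order $\epsilon^\omega\ln^k(1/\epsilon)$, with $\omega$ given by (7). A filter generated by a three-term recurrence attains it and improves on the summation method by a power of the statistics. Neither weak finite fields nor unsummed three-point functions raise the exponent. Whether Lanczos or convex-optimization analyses also attain it remains open.
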